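\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quasi-Periodic Oscillations in the Rotating GUP-Modified Spacetime: Exact Solution and Unique Determination of Mass, Spin and GUP Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the relativistic precession model of quasi-periodic oscillations (QPOs) exactly for the rotating GUP-modified Schwarzschild black hole. The black holes that reproduce one QPO triplet form an explicit arc, running from a Kerr black hole to an extremal one. We prove that two triplets from different radii determine the mass, the spin and the GUP parameter $\epsilon\ge0$ uniquely. This needs no mass measurement, and it holds for all spins up to extremality and all prograde stable orbits. In the observed frequency range the second triplet can be replaced by a doublet or by the mass, while near extremality the mass can be insufficient. For GRO J1655-40 we obtain $\epsilon=0.07\pm0.20$, in place of the value $0.68$ found when spin is neglected.
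\end{abstract}
\maketitle

\section{Introduction}

Several approaches to quantum gravity predict a minimal length, which is often modelled by a generalized uncertainty principle (GUP). Scardigli and Casadio \cite{SC} related the GUP to a deformed Schwarzschild (S-GUP) metric with $-g_{tt}=1-2M/r+\epsilon M^2/r^2$, and bounded the deformation by weak-field observations. A different GUP metric has been tested with shadows and QPOs \cite{Jusufi}.

QPOs of accreting black holes (BHs) probe the strong field. The relativistic precession (RP) model \cite{Stella} identifies three simultaneous peaks, called a triplet, with the orbital, periastron and nodal frequencies at one radius. Triplets have been detected in GRO J1655-40 \cite{Motta14} and XTE J1859+226 \cite{Motta22}. For the Kerr metric, Ingram and Motta \cite{IM} inverted the RP equations in closed form.

Hoshimov et al.\ \cite{Hoshimov} applied the RP model to the static S-GUP metric and found $\epsilon\simeq0.35$--$0.81$ for four microquasars. Their method requires an external mass and sets the spin to zero, although they note that spin mimics $\epsilon$. The same mimicry appears in recent twin-peak fits \cite{Khan}. Rotating metrics with a $1/r^2$ term have been compared with QPO data numerically \cite{SK,Banerjee,Rink,Rehman}, and fits of this kind can be governed by their priors \cite{priors}. The idea of combining different radii is also known. It was used to infer the Kerr spin from frequency ratios in resonance models \cite{SKT}, and Bambi and Nampalliwar \cite{BN} explored it with simulated RP data for another deformed metric. To our knowledge, no earlier work proves that any set of QPO frequencies fixes mass, spin and $\epsilon$ uniquely.

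In this work we answer that question. We extend the solution of Ref.~\cite{IM} to nonzero $\epsilon$ and find all BHs that share a triplet. We then prove our main result, that a second triplet always removes this degeneracy. Finally, we treat smaller data sets and revise the microquasar constraints. We set $G=c=1$.

\section{Particle Dynamics in the rotating GUP-modified spacetime}

The Newman--Janis extension of the S-GUP metric is
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2,
\label{metric}
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2+\epsilon M^2$. Like its static limit, it is a test metric. It has the Kerr--Newman form with $Q^2=\epsilon M^2$, so our results also apply to charged BHs. By a BH we mean the metric (\ref{metric}) with
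\begin{equation}
M>0,\qquad j\equiv a/M\ge0,\qquad \epsilon\ge0,\qquad \chi\equiv j^2+\epsilon\le1 .
\end{equation}

For a prograde circular equatorial geodesic of radius $r$, let $s=\sqrt{Mr-\epsilon M^2}$ and define
\begin{equation}
v=\frac sr,\qquad \alpha=\frac ar,\qquad b=v-\alpha,\qquad n=\frac{Mr}{s^2}.
\end{equation}
We abbreviate $u=b/v$, $y=\alpha/v=1-u$ and $h=n^2+n+4$. The physical parameters are recovered from
\begin{equation}
m\equiv\frac Mr=nv^2,\qquad j=\frac{\alpha}{m},\qquad \epsilon=\frac{n-1}{nm},
\label{par}
\end{equation}
and $D\equiv\Delta/r^2=1-nv^2-2vb+b^2$. Outside the horizon $r>M$, so $s^2-a^2=Mr-\chi M^2>0$. Hence $0<u\le1$ and $n\ge1$.

A prime will denote $r\,d/dr$ for a fixed BH. The definitions give
\begin{equation}
n'=-n(n-1),\quad \alpha'=-\alpha,\quad b'=\tfrac12nv-b,\quad D'=2b(2v-b).
\label{primes}
\end{equation}

\subsection{Stable circular orbits}

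We take the circular-orbit formulas for the metric (\ref{metric}) from Refs.~\cite{AG,SK}. The geodesic is timelike when $r^2-3Mr+2\epsilon M^2+2as>0$, that is, when $D>b^2$. It is radially stable or marginally stable when
\begin{equation}
R\equiv\frac{M\Delta}{rs^2}-\frac{4(s-a)^2}{r^2}=nD-4b^2\ge0 .
\label{R}
\end{equation}
From now on, an orbit means such a geodesic outside the horizon.

Put $\rho=R/b^2\ge0$, $z=n-1+y^2\ge0$ and $H=n^2+2nu+(4-n)u^2$. Then $R=n-v^2H$, and multiplying out gives
\[
zH=n^3-u^3\big[4(2-n)-(4-n)u\big].
\]
The condition $\chi\le1$ reads $z\le n^2v^2$. Therefore $u^2z\rho=nz/v^2-zH\le n^3-zH$, or
\begin{equation}
z\rho\le u\big[4(2-n)-(4-n)u\big].
\label{bound}
\end{equation}
For $n\ge2$ the bracket is at most $-2u$, which is impossible. Every orbit thus obeys
\begin{equation}
1\le n<2,\qquad (n-1)\rho<4(2-n)\le4 .
\label{range}
\end{equation}
Equations (\ref{primes}) and (\ref{range}) now yield
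\begin{equation}
R'=b^2U,\qquad U\equiv6(2-n)-(n-1)\rho>0 .
\label{Rp}
\end{equation}
So $R$ stays positive beyond any orbit. The geodesics there are timelike, because $n(D-b^2)=R+(4-n)b^2$. The orbits of a BH therefore fill a single interval of radii.

\section{Fundamental frequencies}

\subsection{Keplerian frequency}

The orbital angular frequency is $\Omega=s/(r^2+as)$ \cite{AG,SK}. With $\xi\equiv\alpha v=a\Omega/(1-a\Omega)$ we have
\begin{equation}
\frac1{M\Omega}=j+\frac1{mv},\qquad (\ln\Omega)'=-\frac{4-n}{2(1+\xi)}<0 .
\label{Om}
\end{equation}
Since $M\Omega/(1-a\Omega)=nv^3$, we also have
\begin{equation}
\frac{n-1}{n^{4/3}}=\epsilon\left(\frac{M\Omega}{1-a\Omega}\right)^{2/3},
\label{nOm}
\end{equation}
where the left side increases with $n$ for $n<4$.

\subsection{Harmonic oscillations}

The radial and vertical epicyclic frequencies are given by $\Omega_r^2=R\,\Omega^2$ and $\Omega_\theta^2=A\,\Omega^2$, where \cite{AG,SK}
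\begin{equation}
A=1-\frac{2a(2Mr-\epsilon M^2)}{r^2s}+\frac{a^2(3Mr-2\epsilon M^2)}{r^2s^2}=D+(n+1)b^2 .
\label{A}
\end{equation}
Equations (\ref{R}) and (\ref{A}) are together equivalent to
\begin{equation}
nA-R=hb^2,\qquad 1-A=n\alpha^2+2(n+1)\alpha b .
\label{key}
\end{equation}
Thus $A\le1$, with equality only for $j=0$. Also $n(A-R)=[h-(n-1)\rho]b^2$, so $R<A$ by Eq.~(\ref{range}). Finally, Eq.~(\ref{primes}) gives
\begin{equation}
A'=h\alpha b .
\label{Ap}
\end{equation}

\section{Astrophysical applications}

\subsection{The RP model and its exact solution}

The RP model identifies the upper, lower and type-C peaks as $2\pi\nu_U=\Omega$, $2\pi\nu_L=\Omega-\Omega_r$ and $2\pi\nu_C=\Omega-\Omega_\theta$. A triplet therefore measures $\Omega$ and the two ratios
\begin{equation}
R=(1-\nu_L/\nu_U)^2,\qquad A=(1-\nu_C/\nu_U)^2 .
\end{equation}
Take a triplet produced by some BH. For each $n\in[1,2]$, Eq.~(\ref{key}) has exactly one solution with $b>0$ and $\alpha\ge0$:
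\begin{equation}
b=\sqrt{\frac{nA-R}{n^2+n+4}},\qquad
\alpha=\frac{\sqrt{(n+1)^2b^2+n(1-A)}-(n+1)b}{n},\qquad v=\alpha+b .
\label{sol}
\end{equation}
Equations (\ref{par}) and (\ref{Om}) then give $r/M$, $j$, $\epsilon$ and $M$. For $n=1$ this is the Kerr solution of Ref.~\cite{IM}. Each solution has $D>b^2$, and hence $r>M$ and $\Delta>0$. It is therefore an orbit of a BH exactly when $\chi\le1$.

Let a dot denote $d/dn$ along the family (\ref{sol}). Differentiating Eq.~(\ref{key}), we find
\begin{align}
\gamma&\equiv\frac{2\dot b}{b}=\frac{\rho+4-n^2}{nh}\ge0,\qquad \dot\rho=-\gamma\rho,\label{gam}\\
\dot\alpha&=-\alpha\,\frac{1+u+(n+1)\gamma u}{2(n+u)},\qquad
\frac{2\dot v}{v}=\frac{u^2-1+\gamma u[(n+2)u-1]}{n+u}.\label{dots}
\end{align}
In particular, $y=\alpha/(\alpha+b)$ does not increase. Using $\dot m/m=1/n+2\dot v/v$, we obtain $dj/dn=-Jj$ with
\begin{equation}
J=\frac{1+u+2u/n+2u^2+\gamma u[n-1+2(n+2)u]}{2(n+u)}>0 .
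\label{J}
\end{equation}

It remains to find where $\chi\le1$. From Eq.~(\ref{par}), $nm\dot\chi=1/n-(n-1)\dot m/m-2y^2J$. Substitution gives
\[
\frac{(n+u)\,nm}{u^2}\,\dot\chi=\frac{4-n^2}{n}+\Big(3-\frac2n\Big)u-2u^2-\gamma W,\qquad
W\equiv(n-1)(n+u)+2(n+2)y^2 .
\]
Suppose that $\chi\le1$. Since $W\le2(n+2)z$, Eq.~(\ref{bound}) bounds $\rho W$ from above. Moreover $h-W=(3n+9)u-2(n+2)u^2$. The right side above, multiplied by $nh$, is therefore at least
\begin{align*}
&(4-n^2)(h-W)+hu(3n-2-2nu)-2(n+2)u\big[4(2-n)-(4-n)u\big]\\
&\qquad=u\,(22n-4-12nu)>0 .
\end{align*}
Hence $\dot\chi>0$ wherever $\chi\le1$. The nonempty set $\{\chi\le1\}$ is consequently an interval starting at $n=1$, and by Eq.~(\ref{range}) it ends before $n=2$. Since $\epsilon=\chi-j^2$, we have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{The BHs that produce a given triplet are exactly those of Eq.~(\ref{sol}) with $1\le n\le n_*$, for some $n_*<2$. This arc starts at a Kerr BH and ends at an extremal BH. Along it $\epsilon$ strictly increases, and $j$ strictly decreases if $\nu_C>0$.}
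\medskip

The mimicry of $\epsilon$ by spin is thus exact for all three frequencies at one radius. The arc shrinks to a point only if its Kerr member is already extremal.

\subsection{Constraints from two triplets}

We shall use an elementary fact, which we call the crossing rule. If a differentiable function on an interval has a derivative of the same strict sign at all of its zeros, then it has at most one zero.

Let $j>0$. By Eq.~(\ref{Ap}), the orbits of a BH trace a graph $R(A)$ over an interval. We call it the track of the BH, and it depends only on $j$ and $\epsilon$. Its slope is
\begin{equation}
S\equiv\frac{dR}{dA}=\frac{bU}{h\alpha}.
\end{equation}
We show that $S$ strictly decreases along every arc. Equations (\ref{gam}) and (\ref{dots}) give $\dot U=-6-\rho+(n-1)\gamma\rho$ and
\begin{align}
-2(n+u)\frac{h\alpha}{b}\dot S={}&2(n+u)\big[6+\rho-(n-1)\gamma\rho\big]\nonumber\\
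&+U\Big[\frac{2(n+u)(2n+1)}{h}-1-u-\gamma\big(n+(n+2)u\big)\Big].
\label{Sdot}
\end{align}
At fixed $n$ and $\rho$ the right side is affine in $u$. Write its values at $u=0$ and $u=1$ as $\Phi_0/h$ and $\Phi_1/(nh)$. With $P=nh(6+\rho)-(n-1)\rho(\rho+4-n^2)$, they are
\begin{align}
\Phi_0&=2P+U(4n^2+n-8-\rho)\nonumber\\
&=\rho\big[3(n^2+5n-4)-(n-1)\rho\big]+6\big[n^2(9-2n)+18n-16\big],\\
\Phi_1&=2(n+1)P+2U\big[2n^3+3n^2-7n-4-(n+1)\rho\big]\nonumber\\
&=2(n-1)(n^2+17n+12)\rho+12\big[n^3(3-n)+18n^2-6n-8\big].
\end{align}
On the arc we have $1\le n<2$ and $(n-1)\rho<4<3(n^2+5n-4)$. So $\Phi_0$ and $\Phi_1$ are both positive, and $\dot S<0$ for all $0<u<1$.

Next consider $\lambda\equiv\epsilon/j^2$. It is constant on each track, and by Result 1 it strictly increases along each arc. Take two BHs with different $(j,\epsilon)$. At a common point of their tracks they lie on the same arc at different values of $n$. Their values of $\lambda$ therefore differ, say $\lambda_1<\lambda_2$. Then $n_1<n_2$, and so $S_1>S_2$, at \emph{every} common point. By the crossing rule, the tracks meet at most once. Two points of a track thus fix $j$ and $\epsilon$, and either value of $\nu_U$ then fixes $M$.

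If $\nu_C=0$, then $j=0$ and $A=1$, and we use the graph of $R$ against $\ln\Omega$ instead. Equations (\ref{Rp}), (\ref{Om}) and (\ref{key}) give
\begin{equation}
-\frac{dR}{d\ln\Omega}=\frac{2b^2U}{4-n}=2\,\frac{6n(2-n)-(n^3-3n+8)R}{16+3n^2-n^3}.
\end{equation}
Along the arc the numerator is positive and decreasing, and the denominator is increasing. By Eq.~(\ref{nOm}), the order of $n$ for two BHs at any common point is the order of their constants $\epsilon M^{2/3}$. The crossing rule applies as before.

\medskip
\noindent\textbf{Result 2.} \emph{Two triplets from different radii determine $M$, $j$, $\epsilon$ and both radii uniquely among all BHs of the family (\ref{metric}). If $\nu_C>0$, the four frequency ratios alone determine $j$ and $\epsilon$.}
\medskip

No genericity or slow-rotation assumption enters, and by Result 1 the number of triplets cannot be lowered. For a rotating BH, the second value of $\nu_U$ is left over as a test of the model.

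To see the precision required, let $j_K$ be the spin inferred from one triplet under the Kerr hypothesis. Evaluating Eq.~(\ref{J}) at $n=1$, where $\dot\epsilon=1/v^2$, gives
\begin{equation}
j_K=j\big[1+\Gamma\epsilon+O(\epsilon^2)\big],\qquad \Gamma=\frac{1+v^2u(1+2u)}{2(1+u)} .
\end{equation}
For $j=0.29$ one has $\Gamma=0.38$ at $r=5.7M$ and $\Gamma=0.33$ at $r=10M$. Measuring the ratio of these two apparent spins to $0.5\%$ would give $\epsilon$ to about $0.1$.

\subsection{Constraints from one triplet and a mass or a doublet}

From Eq.~(\ref{dots}) we obtain
\begin{equation}
K\equiv\frac{d\ln(mv)}{dn}=\frac{2u/n+3u^2-1+3\gamma u[(n+2)u-1]}{2(n+u)} ,
\label{K}
\end{equation}
which is positive for $u\ge1/2$ and $n\le2$. In that case neither term of $1/(M\Omega)=j+1/(mv)$ increases, and the second strictly decreases. Since $u$ does not decrease along the arc, it is enough to have $u\ge1/2$ at $n=1$. There $b^2=(A-R)/6$, and the condition $\alpha\le b$ becomes $1-A\le5b^2$.

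\medskip
\noindent\textbf{Result 3.} \emph{If $6(1-A)\le5(A-R)$, then $M$ strictly increases along the arc. The triplet and the mass then determine $j$, $\epsilon$ and $r$ uniquely.}
\medskip

Some restriction is necessary. For $A=1/25$ and $R=0$, Eq.~(\ref{sol}) gives $M\Omega=0.4313$, $0.4320$ and $0.4303$ at $n=1$, $1.1$ and $1.4$. At all three points $0.997<\chi<1$. Two different near-extremal BHs can therefore share both a triplet and a mass.

A doublet $(\nu_U,\nu_C)$ is easier to detect than a second triplet. Assume that $0<\nu_C\le\nu_U/18$ in both the triplet and the doublet, so that $B\equiv1-A<1/9$. By Eq.~(\ref{key}),
\begin{equation}
B=v^2y\big[2(n+1)-(n+2)y\big]=\xi\big[n+(n+2)u\big].
\label{B}
\end{equation}
The inequality $n^2v^2\ge z$ and the identity
\[
z\big[2(n+1)-(n+2)y\big]-n^2y^2(4-3y)=(n-1)u^2\big[4+5y+(n-1)(2+3y)\big]
\]
show that $B\ge y^3(4-3y)$. The last expression increases on $[0,1]$ and equals $1/9$ at $y=1/3$. Every orbit with $B<1/9$ therefore has $u>2/3$ and $\xi<1/27$.

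Suppose that two BHs, I and II, fit all five frequencies, with I preceding II on the arc of the triplet. On that arc Eq.~(\ref{dots}) gives
\[
X\equiv-\frac{\dot\xi}{\xi}=\frac{2+u-u^2+(n+2)\gamma uy}{2(n+u)} .
\]
For $u>2/3$, termwise comparison with Eq.~(\ref{K}) shows that $0<X<3K$. Also $\dot a/a=-X/(1+\xi)$, so $a$ decreases.

Let $\Omega_1$ be the orbital frequency of the triplet, and let $\Omega$ be any frequency between those of the two observations. Both BHs have an orbit of frequency $\Omega$, with $B<1/9$ because $B$ is monotonic. Put $\tau=1/\Omega-a$ and $\tau_1=1/\Omega_1-a$, so that $M/\tau_1=mv$. From I to II the ratio $a/\tau$ decreases, starting at $\xi_{\rm I}(\Omega)<1/27$. Hence
\[
\frac{d}{dn}\ln\frac M\tau=K+\dot a\Big(\frac1\tau-\frac1{\tau_1}\Big)\ge K-X\frac a\tau>0 .
\]
Since $\epsilon$ also increases, Eq.~(\ref{nOm}) shows that the two orbits of frequency $\Omega$ have $n_{\rm II}>n_{\rm I}$. They also have $\xi_{\rm II}<\xi_{\rm I}$.

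Now compare the graphs of $B$ against $\ln\Omega$ at a common point. By Eqs.~(\ref{Om}), (\ref{Ap}) and (\ref{B}), the slope is
\[
\frac{dB}{d\ln\Omega}=T(n,\xi)\equiv\frac{2h\,(B-n\xi)(1+\xi)}{(n+2)(4-n)} .
\]
At fixed $B<1$, $T$ decreases with $\xi$. Furthermore, for $1\le n\le2$,
\[
\partial_n\ln T=\frac{2n+1}{h}+\frac1{4-n}-\frac1{n+2}-\frac{\xi}{B-n\xi}\ge\frac12-\frac{\xi}{B-n\xi}.
\]
This is positive for $\xi=\xi_{\rm II}$ and $n\le n_{\rm II}$, since then $(B-n\xi)/\xi\ge(n_{\rm II}+2)u_{\rm II}>2$. Thus
\[
T(n_{\rm II},\xi_{\rm II})>T(n_{\rm I},\xi_{\rm II})>T(n_{\rm I},\xi_{\rm I})
\]
at every common point. The crossing rule allows only one such point, whereas the data supply two. This contradiction proves the following.

\medskip
\noindent\textbf{Result 4.} \emph{A triplet and a doublet with different $\nu_U$, both with $0<\nu_C\le\nu_U/18$, determine $M$, $j$, $\epsilon$ and both radii uniquely.}
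\medskip

This uses five frequencies for five unknowns.

\subsection{Constraints on $\epsilon$ from microquasars}

The measured triplets $(\nu_U,\nu_L,\nu_C)$ are $(441\pm2,\,298\pm4,\,17.3\pm0.1)$ Hz for GRO J1655-40 \cite{Motta14} and $(227.5,\,128.6,\,3.65)$ Hz for XTE J1859+226 \cite{Motta22}. The ratio $(1-A)/(A-R)$ equals $0.094$ and $0.041$, so Result 3 applies to both. We know of no simultaneous triplet for the other sources of Ref.~\cite{Hoshimov}. The numbers below are direct evaluations of Eq.~(\ref{sol}), with $M/M_\odot=(32312.5\,{\rm Hz}/\nu_U)\,M\Omega$.

To quote two-sided errors, we continue the solution to $n<1$, where $\epsilon<0$. As long as $u\ge1/2$, the quantities $J$, $K$ and $\dot m$ remain positive. So does $nm\dot\epsilon=1/n-(n-1)\dot m/m$. Hence $M$ and $\epsilon$ still increase together, and a mass interval maps onto an interval of $\epsilon$.

\begin{table}[h]
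\caption{Solutions that reproduce the central frequencies of the GRO J1655-40 triplet.}
\label{t1}
\begin{tabular}{|c|c|c|c|c|}\hline
$n$ & $\epsilon$ & $a/M$ & $r/M$ & $M/M_\odot$\\\hline
0.975 & $-0.151$ & 0.302 & 5.88 & 5.09\\
1 & 0 & 0.286 & 5.68 & 5.30\\
1.01 & 0.055 & 0.280 & 5.60 & 5.38\\
1.05 & 0.253 & 0.258 & 5.32 & 5.71\\
1.175 & 0.683 & 0.203 & 4.58 & 6.76\\
1.3 & 0.930 & 0.165 & 4.03 & 7.80\\\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Constraints with the spin left free. The range of $\epsilon$ is the image of the quoted interval of the dynamical mass.}
\label{t2}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Source & $M/M_\odot$ & $a/M$ & $r/M$ & $\epsilon$ & range of $\epsilon$ & static $\epsilon$ \cite{Hoshimov}\\\hline
GRO J1655-40 & $5.4\pm0.3$ \cite{Beer} & 0.279 & 5.59 & $0.07$ & $[-0.15,\,0.25]$ & 0.68\\
XTE J1859+226 & $7.8\pm1.9$ \cite{Yanes} & 0.150 & 6.89 & $-0.03$ & $[-1.36,\,0.62]$ & 0.35\\\hline
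\end{tabular}
\end{table}

Tables~\ref{t1} and \ref{t2} show that both sources agree with $\epsilon=0$. For GRO J1655-40 the frequency errors amount to $1.3\%$ in $M$ \cite{IM}. Adding this in quadrature to the mass error, and using $d\ln M/d\epsilon\simeq0.29$, we find
\begin{equation}
\epsilon=0.07\pm0.20,\qquad a/M=0.28\pm0.02 .
\end{equation}
The static value $\epsilon=0.68$ would require $M=6.76M_\odot$, more than four standard deviations above the mass adopted here and in Ref.~\cite{Hoshimov}. The choice of mass is the main systematic: the higher estimate $6.3M_\odot$ \cite{Greene} would give $\epsilon=0.52$. For XTE J1859+226 we avoided the mass $7.85\pm0.46\,M_\odot$, because it was derived from the same triplet under the Kerr hypothesis \cite{Motta22}.

GRO J1655-40 also has a doublet, $(451,\,18.3)$ Hz \cite{Motta14}, which meets the conditions of Result 4. It lies too close to the triplet to help in practice. Between $n=1$ and $n=1.3$, the slope $T$ changes the predicted $\nu_C$ by only about $0.05$ Hz. The $5$ Hz error in $\nu_U$ alone corresponds to $0.4$ Hz.

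Narrower limits than ours have been quoted. Reference~\cite{Rehman} finds $Q/M<0.18$, or $\epsilon\lesssim0.034$, from the same triplet. It uses narrow Gaussian priors centred on the $n=1$ row of Table~\ref{t1}. By Result 1 the likelihood is exactly constant along the arc, so that limit comes from the priors. Reference~\cite{Rink} quotes a limit of order $10^{-3}$ from a Kerr--Newman--de Sitter fit to about thirty frequency pairs per source. We have not reanalysed that larger data set and do not claim a smaller error bar.

\section{Conclusion}

We have determined which QPO data fix the parameters of a rotating GUP-modified BH. The results assume the RP model, prograde circular orbits and the test metric (\ref{metric}), and the uniqueness statements concern $\epsilon\ge0$.
\begin{itemize}
\item One triplet leaves an exact degeneracy, given in closed form by Eq.~(\ref{sol}). It connects a Kerr BH to an extremal BH.
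\item Two triplets from different radii always determine the mass, the spin and $\epsilon$, with no external mass.
\item In the observed frequency range, a triplet together with a doublet or with the mass is sufficient. Near extremality, a triplet and the mass can admit more than one solution.
\item With spin included and the dynamical masses of Table~\ref{t2}, the preference for $\epsilon>0$ found in static fits disappears. A useful measurement without an external mass will require QPOs from well separated radii.
\end{itemize}

\end{document}
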